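\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cW{\mathcal W}
\def\cB{\mathcal B}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title[Semilinear $p$-evolution equations]{A necessary and sufficient condition for $H^\infty$ well-posedness of semilinear $p$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\geq2$ we characterize the semilinear $p$-evolution equations on the line whose Cauchy problem is locally well-posed in $H^\infty$. The lower order coefficients are complex valued, smooth in time and holomorphic in the unknown. For coefficients that are only continuous in time, we prove well-posedness under integral conditions weaker than the known decay conditions.
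\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p\geq2$ be an integer and $D=-i\partial$. This paper is about the Cauchy problem
\begin{equation}\label{CP}
\cP(u):=P_uu=f\quad\text{in }[0,T]\times\R,\qquad u(0,\cdot)=u_0,
\end{equation}
where
\[
P_u=D_t+a_p(t)D_x^p+\sum_{j=0}^{p-1}a_j(t,x,u(t,x))D_x^j .
\]
The function $a_p$ is continuous and positive. The functions $a_j(t,x,w)$ are complex valued and belong to $C([0,T];C^\infty(\R\times\C))$. They are bounded, with all their derivatives in $(x,w)$, as long as $w$ stays bounded. Taking $\int_0^ta_p$ as the new time, \emph{we normalize $a_p\equiv1$ throughout}. We write $\|\cdot\|_s$ for the norm of $H^s(\R)$, $\jb x=(1+x^2)^{1/2}$, and $\cB^\infty$ for the functions that are bounded with all their derivatives.

\begin{Def}\label{defwp}
Problem \eqref{CP} is \emph{locally well-posed in $H^\infty$} if every datum $(u_0,f)$ has a neighborhood and a time $T^*>0$ with the following property. For all data in that neighborhood there is a solution on $[0,T^*]$, it is unique on each interval $[0,t_1]\subset[0,T^*]$, and it depends continuously on the data.
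\end{Def}

Complex lower order terms amplify high frequencies and may destroy well-posedness. For linear equations with $p=2$ and coefficients independent of time, the exact condition is due to Takeuchi and Mizohata in $L^2$ (see \cite{M}) and to Ichinose \cite{I1,I2} in $H^\infty$. For higher orders, still with coefficients independent of time, we refer to \cite{T0,Mz,T1,Ki}. In particular, Tarama \cite{T1} found necessary conditions for $L^2$ well-posedness for all $p$, and these are known to be sufficient for $p\leq6$ (see \cite{Ki}). For general $p$ and time dependent coefficients, \cite{ABZ} gives sufficient decay conditions for $H^\infty$ well-posedness, and \cite{ABZnec} gives a necessary condition on $\Im a_{p-1}$.

The semilinear problem \eqref{CP} was treated by Ascanelli and Boiti \cite[Theorem 1.3]{AB}. They assume, locally uniformly in $w$, that
\begin{equation}\label{old}
\begin{gathered}
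|\Im D_x^\beta a_j|\leq C\jb x^{-\frac{j-[\beta/2]}{p-1}},\qquad
|D_w^\alpha D_x^\beta a_j|\leq C\jb x^{-\frac{j-[(\alpha+\beta)/2]}{p-1}}\qquad(j\geq3,\ \alpha\geq1),\\
|\Im a_2|\leq C\jb x^{-\frac2{p-1}},\qquad |\Im a_1|+|\Im D_xa_2|+|D_wa_2|\leq C\jb x^{-\frac1{p-1}} .
\end{gathered}
\end{equation}
Later, \cite{AAC} dealt with polynomial derivative nonlinearities, for Schwartz data and under a faster decay of $\Im a_{p-1}$. Kondo and Okamoto \cite{KO} obtained a necessary and sufficient condition for $p=2$ and nonlinearities that do not depend on $(t,x)$.

Our aim is a necessary and sufficient condition for \eqref{CP}, for every $p$ and for coefficients depending on both $t$ and $x$. Consider first a linear operator $P=D_t+\sum_{j\leq p}a_j(t,x)D_x^j$ with $a_p=1$. There is exactly one function
\begin{equation}\label{kappa}
\kappa(t,x,\lambda)=\lambda+\sum_{k=0}^{p-2}c_k(t,x)\lambda^{-k}
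\quad\text{such that}\quad
\sum_{j=0}^pa_j\,(D_x+\kappa)^j1=\lambda^p+O(1),\quad|\lambda|\to\infty .
\end{equation}
Indeed, the coefficient of $\lambda^{p-1-k}$ determines $c_k$ recursively, as a polynomial in the $a_j$, $j\geq1$, and their $x$-derivatives. For instance,
\[
pc_0=-a_{p-1},\qquad pc_1=-a_{p-2}+\tfrac{p-1}{2p}a_{p-1}^2+\tfrac{p-1}2D_xa_{p-1}.
\]
WKB coefficients of this kind also underlie the conditions of \cite{T1,Ki}. A \emph{ray} of $P$ is a real solution of
\[
\dot x=p\lambda^{p-1},\qquad\dot t=\partial_\lambda\Re\kappa,\qquad\dot\lambda=-\partial_t\Re\kappa .
\]
The \emph{gain} of an arc $\Gamma$ of a ray is
\[
G(\Gamma)=-\int_\Gamma\Im\kappa\,dx .
\]
For $M\geq2$, we say that $P$ satisfies \emph{condition $R(T_0,M)$} if
\[
G(\Gamma)\leq M\log|\lambda_\Gamma|\qquad\text{for every arc }\Gamma\subset\{0\leq t\leq T_0,\ |\lambda|\geq M\},
\]
where $\lambda_\Gamma$ is the initial value of $\lambda$ on $\Gamma$.

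We call equation \eqref{CP} \emph{regular} if its coefficients are holomorphic in $w$ and smooth in $t$, and the boundedness assumed above also holds for the $t$-derivatives. Put $X_T=C^\infty([0,T];H^\infty(\R))$. The main result is the following.

\begin{Th}\label{main}
A regular problem \eqref{CP} is locally well-posed in $H^\infty$, with data in $H^\infty\times X_T$ and solutions in $X_{T^*}$, if and only if every element of $X_T$ has a neighborhood $U$ and constants $T_0>0$, $M\geq2$ such that $P_u$ satisfies $R(T_0,M)$ for all $u\in U$.
\end{Th}

In particular, a linear regular problem is locally well-posed if and only if its operator satisfies $R(T_0,M)$ for some $T_0$ and $M$. The condition is one-sided, so it covers dissipative terms too.

For autonomous equations and both directions of time, the criterion no longer involves rays. Let $c_k[\varphi]$ be the coefficients in \eqref{kappa} for $P_\varphi$.

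\begin{Cor}\label{auto}
Let $a_j=a_j(x,w)$ be holomorphic in $w$. The forward and the backward problem are both locally well-posed if and only if for every $\varphi\in H^\infty$ there is $C_\varphi$ such that
\begin{equation}\label{ck}
\Big|\int_I\Im c_k[\varphi]\,dx\Big|\leq C_\varphi|I|^{\frac k{p-1}}\log|I|,\qquad0\leq k\leq p-2,
\end{equation}
for all intervals $I$ of length $|I|\geq2$.
\end{Cor}

For linear equations with $p=2$ this is Ichinose's theorem. Decay is not required. For a linear equation with periodic coefficients, for example, \eqref{ck} says that each $c_k$ has real mean value.

Rays are not defined if the coefficients are only continuous in time, as they are in \cite{AB}. In that setting we prove a sufficient condition.

\begin{Th}\label{rough}
Assume that $p$ is odd, or that the $a_j$ are holomorphic in $w$. Suppose that, for $1\leq j\leq p-1$ and all intervals with $|I|\geq2$,
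\begin{align}
\int_I\sup_t|\Im a_j(t,x,0)|\,dx+\Big(\int_I\sup_t|\nabla_wa_j(t,x,0)|^2dx\Big)^{1/2}&\leq C|I|^{1-\frac j{p-1}}\log|I|,\label{A}\\
\int_I\sup_t|\partial_x\Re a_j(t,x,0)|\,dx&\leq C|I|^{1-\frac{j-1}{p-1}}.\label{B}
\end{align}
Then \eqref{CP} is locally well-posed in $H^\infty$, with $f\in C([0,T];H^\infty)$ and $u\in C^1([0,T^*];H^\infty)$.
\end{Th}

\begin{Rem}
Conditions \eqref{A} and \eqref{B} hold if, at $w=0$ only,
\[
|\Im a_j|\leq C\jb x^{-\frac j{p-1}},\qquad|\partial_x\Re a_j|\leq C\jb x^{-\frac{j-1}{p-1}},\qquad|\nabla_wa_j|\leq C\jb x^{\frac12-\frac j{p-1}}.
\]
These bounds follow from \eqref{old}; when $p=2$, use the gradient estimate for the harmonic function $w\mapsto\Im a_1$. So all conditions on higher derivatives disappear, and $\nabla_wa_j$ need not decay at all for $j\leq(p-1)/2$. Condition \eqref{A} is optimal, logarithm included (Remark \ref{sharp}). We do not claim this for \eqref{B}.

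Holomorphy is not stated in \cite{AB}, but it is used there implicitly, since the linearization is computed without terms in $\partial_{\bar w}a_j$. For even $p$ it cannot be dropped, even under \eqref{old} (Proposition \ref{counter}).
\end{Rem}

To prove Theorem \ref{main} we take $x$ as the evolution variable, as in the sideways energy estimates of \cite{BP}, with a large parameter as in \cite{Kr}. The key point is a symmetrizer obtained by integrating $e^{2G}$ along rays. It is a good symbol because an upper bound for $G$ controls its gradient, as in Glaeser's inequality. As in \cite{AB}, the nonlinear problem is then solved by the Nash--Moser theorem. Necessity relies on Gaussian beams \cite{Ra} and on nonlinear approximate solutions of high order, in the spirit of \cite{Gr}. The weight used for Theorem \ref{rough} is a variant of those in \cite{KB,Mz,ABZ}.

Section \ref{lin} deals with the linear problem. Theorem \ref{main} and Corollary \ref{auto} are proved in Section \ref{semi}. Section \ref{gen} contains the proof of Theorem \ref{rough} and the examples. The appendices collect the tools we need.

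\section{The linearized problem}\label{lin}

In this section $P=D_t+D_x^p+\sum_{j<p}a_j(t,x)D_x^j$, with $a_j\in\cB^\infty([0,T]\times\R)$. By Seeley's extension operator we may suppose that $a_j\in\cB^\infty(\R^2)$ and $a_j=0$ for $t\geq T+1$. Let $X^0_{T'}\subset X_{T'}$ be the subspace of functions vanishing to infinite order at $t=0$. Set
\[
\tn v_n=\sum_{p\alpha+\beta\leq n}\|\partial_t^\alpha\partial_x^\beta v\|_{L^2([0,T']\times\R)},\qquad
[a]_n=\sum_{j<p}\ \sum_{p\alpha+\beta\leq n}\sup|\partial_t^\alpha\partial_x^\beta a_j| .
\]

\begin{Th}\label{thlin}
Let $P$ satisfy $R(T_0,M)$ and let $0<T'<T_0\leq T$. Then $P:X^0_{T'}\to X^0_{T'}$ is bijective, and
\begin{equation}\label{tame}
\tn v_n\leq C_n\big(\tn{Pv}_{n+r_0}+[a]_{n+r_0}\tn{Pv}_{r_0}\big),\qquad n\geq0 .
\end{equation}
Here $r_0$ depends only on $p$ and $M$, and $C_n$ depends on the coefficients only through $T_0$, $M$ and a bound for $[a]_{r_0}$.
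\end{Th}

We need two lemmas. Fix the sign of $\lambda$ and put $\tau=-\lambda^p$. With $x$ as the parameter, the rays solve
\begin{equation}\label{ray}
t'=-\partial_\tau\Re\kappa,\qquad\tau'=\partial_t\Re\kappa .
\end{equation}
The \emph{length} and the \emph{duration} of an arc are the sizes of its projections on the $x$-axis and the $t$-axis.

\begin{Lemma}\label{lemray}
Consider an arc of length $\ell$ starting at $(t_0,x_0,\tau_0)$, with $t_0\geq-1$ and $\Lambda=|\tau_0|^{1/p}$ large. Along it, $\lambda$ varies by $O(1)$ and $|t'|\simeq\Lambda^{1-p}$. With $\partial=(\partial_{t_0},\Lambda^p\partial_{\tau_0})$ and $x_0,\ell$ fixed,
\begin{equation}\label{dG}
|\partial^\alpha G|\leq C_\alpha\min(\ell,\Lambda^{p-1}),\qquad|\alpha|\geq1 .
\end{equation}
The same bound holds for $\int_\Gamma\psi(t)dx$, if $\psi\in\cB^\infty$ is constant for $t\geq T$.

If $\delta=\Lambda^{-(p-1)/2}$ and the duration is $O(\delta)$, then moving $t_0$ by $O(\delta)$ changes the gain by $O(1)$.
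\end{Lemma}

\begin{proof}
We have $\dot t=1+O(\lambda^{-2})$ and $\dot\lambda=O(1)$, and $\kappa=\lambda$ for $t\geq T+1$. This proves the first assertion.

Only the part of the arc in $t\leq T+1$ contributes to \eqref{dG}. Take $x/\Lambda^{p-1}$ as the variable and $(t,\tau/\Lambda^p)$ as the unknowns in \eqref{ray}. On that part the variable ranges over an interval of bounded length. The right-hand side and $\Im\kappa$ have bounded derivatives of all orders with respect to the unknowns. So \eqref{dG} follows from Gronwall's inequality. Finally, duration $O(\delta)$ means $\ell=O(1/\delta)$.
\end{proof}

Next consider formal series in decreasing integer powers of $\lambda$, with coefficients in $\cB^\infty(\R^2)$. We multiply them by the rule $a\circ b=\sum_\alpha\partial_\tau^\alpha a\,D_t^\alpha b/\alpha!$, where $\partial_\tau=-(p\lambda^{p-1})^{-1}\partial_\lambda$. Given $K$, define
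\begin{equation}\label{Kj}
K_0=1,\qquad K_{j+1}=K_j\circ K+D_xK_j .
\end{equation}

\begin{Lemma}\label{lemK}
Let $\tilde a_p=1$ and $\tilde a_j=a_j+\sum_{l=1}^ra_{jl}\lambda^{-pl}$ for $j<p$, with $a_{jl}\in\cB^\infty$. There is a series $K=\kappa+O(\lambda^{1-p})$ such that $\sum_{j=0}^p\tilde a_j\circ K_j=\lambda^p$.
\end{Lemma}

\begin{proof}
Write $K=\lambda+\sum_{k\geq0}\tilde c_k\lambda^{-k}$. The coefficient of $\lambda^{p-1-k}$ in the equation is $p\tilde c_k$ plus terms involving only the earlier coefficients. This determines $K$. The $a_{jl}$, and the terms with $\alpha\geq1$ in the products, contribute only negative powers of $\lambda$ to the equation. Hence $\tilde c_k=c_k$ for $k\leq p-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlin}]
Fix integers $\sigma\geq6M+p$ and $r\geq1+\sigma/p$. In Steps 1--4 we solve the more general equation
\[
\tilde Pv:=Pv+\sum_{j<p}\sum_{l=1}^ra_{jl}\,\partial_t^{-l}D_x^jv=f,
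\]
where $a_{jl}\in\cB^\infty$ and $\partial_t^{-1}$ is integration from $0$. The extra terms serve in Step 5.

\smallskip
\noindent{\bf Step 1. The modes.}
Extend all functions by zero to $t<0$ and multiply them by $e^{-\gamma t}$, with $\gamma$ large. The constants below do not depend on $\gamma$. Put
\[
\zeta=(\gamma+i\tau)^{1/p},\qquad\mu=|\zeta|\geq\gamma^{1/p},\qquad\lambda=\omega\zeta\quad\text{with }\omega^p=i .
\]
Then $\partial_t$ becomes the multiplier $\zeta^p$, and $D_t$ becomes $-\lambda^p$ for each of the $p$ values of $\omega$. We count orders in powers of $\mu$. Let $\cH^s$ be the space of $v$ supported in $t\geq0$ with $\mu(D_t)^sv\in L^2(\R^2)$. An operator is \emph{causal} if, for every $t_1$, it preserves the property of vanishing for $t<t_1$. The powers of $\zeta(D_t)$ are causal by the Paley--Wiener theorem.

Substitute $\lambda=\omega\zeta$ in a truncation of the series $K$ associated with $\tilde P$. We obtain a causal operator $K^\omega$ in the variable $t$, depending on $x$. Define $K_j^\omega$ by \eqref{Kj}, now composing operators. If the truncation is long enough, the causal operator
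\[
E^\omega=\sum_j\tilde a_jK_j^\omega-\lambda^p
\]
has order at most $-\sigma-1$.

We use the calculus of Appendix \ref{appB}. Here $a\in S(m)$ means
\[
|\partial_t^\alpha\partial_\tau^\beta a|\leq C_{\alpha\beta}\,m\,\mu^{\alpha(\frac p2-\frac14)-\beta(\frac p2+\frac14)},
\]
uniformly in $x$. Each successive term in the expansion of a product gains $\mu^{-1/2}$.

Fix $\omega$. Since $\Im\lambda^p=\gamma$, the function $\Im\lambda$ has constant sign, and
\[
\nu:=|\Im\lambda|\geq\gamma\mu^{1-p}/p .
\]
We treat the case $\Im\lambda>0$. The other case is the same with the direction of $x$ reversed.

The argument of $\lambda$ fills an interval of length $\pi/p$. So there is at most one half-line $\pm\tau>0$ on which $\lambda$ has a real limit $\lambda_0(\tau)$ as $\gamma\to0$. On it $\lambda_0^p=-\tau$ and $\lambda_0^{p-1}>0$, so time increases with $x$ along the corresponding rays. Let $\chi=\chi(\tau/\gamma)\in[0,1]$ be supported in the part $|\tau|\geq\gamma$ of this half-line, and equal to $1$ in its part $|\tau|\geq2\gamma$. Take $\chi=0$ if there is no such half-line. Write the Weyl symbol of $K^\omega$ as $q+e$, where $q=\chi\,\kappa(t,x,\lambda_0(\tau))$. For large $\gamma$,
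\begin{equation}\label{e}
e\in S(\nu),\qquad\Im e\geq\nu/2 .
\end{equation}
Indeed, on the support of $1-\chi$ we have $\nu\simeq\mu$ by homogeneity, and $\Im e=\nu+O(1)$. On the support of $\chi$, the difference $\lambda-\lambda_0$ is $\gamma$ times a symbol of order $1-p$. So where $\chi=1$ we have $e-(\lambda-\lambda_0)\in S(\nu\mu^{-2}+\nu/\gamma)$.

\smallskip
\noindent{\bf Step 2. The symmetrizer.}
Choose a smooth $\psi(t)\geq0$ that vanishes for $t\leq T'$ and, for $t\geq T_0$, equals a constant larger than $1+\sup|\Im\kappa|$. The supremum is over real $|\lambda|\geq1$. Put $b=-\Im\kappa-\psi$ and $\delta=\mu^{-(p-1)/2}$. For $\tau$ in the support of $\chi$ and $t\geq-2\delta$, integrate along the ray from $(t,x,\tau)$ to define
\[
B(x')=\int_x^{x'}b,\qquad W(t,x,\tau)=\int_x^\infty e^{2B(x')}dx' .
\]
Split the arc over $[x,x']$ at the times $0$ and $T_0$. The middle part has gain at most $M\log\mu+C$ by hypothesis. So does the first part, because Lemma \ref{lemray} allows us to move it into $[0,T_0]$. On the last part $b\leq-1$. For large $\gamma$ this gives
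\begin{equation}\label{Bup}
B(x')\leq3M\log\mu-(x'-x-C\mu^{p-1})_+ .
\end{equation}
Since $b$ is bounded, it follows that $c\leq W\leq C\mu^\sigma$. Differentiation along the ray gives
\begin{equation}\label{lyap}
\partial_xW+\{W,\Re\kappa\}+2bW=-1,
\end{equation}
where $\{W,g\}=\partial_\tau W\partial_tg-\partial_tW\partial_\tau g$.

We claim that $W\in S(W)$ for $t\geq-\delta$. Let $Y=(\delta\partial_t,\delta\mu^p\partial_\tau)$, with $\delta$ and $\mu$ frozen at the point considered. By \eqref{dG}, $|Y^\alpha B|\leq C_\alpha$ for $|\alpha|\geq2$. Apply \eqref{Bup} at the four points $(t\pm\delta,\tau)$, $(t,\tau\pm\delta\mu^p)$. Taylor's formula then yields
\[
|YB|\leq3M\log\mu-B+C .
\]
Consequently
\[
|Y^\alpha e^{2B}|\leq C_\alpha(1+3M\log\mu-B)^{|\alpha|}e^{2B}.
\]
Where $B\geq-p\log\mu$, the right side is at most $C(\log\mu)^{|\alpha|}e^{2B}$. Elsewhere it is at most $C\min(\mu^{-p},e^B)$, whose integral in $x'$ is bounded by \eqref{Bup}. Hence $|Y^\alpha W|\leq C_\alpha(\log\mu)^{|\alpha|}W$. Since $\delta^{-1}\log\mu\leq C\mu^{p/2-1/4}$, the claim follows.

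\smallskip
\noindent{\bf Step 3. The scalar equations.}
Let $\cW$ be $\exp(\chi\log W)$, multiplied by a smooth function of $t/\delta$ that vanishes for $t\leq-\delta$ and equals $1$ on $\Omega=\{t\geq-\delta/2\}$. On $\Omega$ we have $\cW\geq c$, $\cW\in S(\cW)$, and
\begin{equation}\label{key}
\partial_x\cW+2\Re\big(\cW\#(iq+ie-\psi)\big)\equiv-1-2\cW\Im e\quad\text{modulo }S(\mu^{-1/2}\nu\cW).
\end{equation}
Let us verify \eqref{key}. The contribution of $e$ is given by \eqref{e}. The symbol $iq-\psi$ has order $1$; its $t$-derivatives cost nothing and each $\tau$-derivative gains $\mu^{-p}$. So the terms of order at least two in the expansion of $\cW\#(iq-\psi)$ lie in $S(\mu^{1/2-p}\cW)\subset S(\mu^{-1/2}\nu\cW)$. What remains is
\[
\partial_x\cW+\{\cW,\Re q\}-2(\Im q+\psi)\cW .
\]
Where $\chi=1$ this equals $-1$, by \eqref{lyap}. On the support of $1-\chi$, both this expression and the constant $1$ lie in $S(\cW)$, because \eqref{lyap} gives $\partial_x\log W\in S(1)$. As $\nu\simeq\mu$ there, \eqref{key} is proved.

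Let $L^\omega=\partial_x-iK^\omega+\psi$. Take $g\in C_c(\R_x;H^\infty(\R_t))$ supported in $t\geq0$. The multipliers $e^{ix\lambda}$, $x\geq0$, form a causal contraction semigroup on each Sobolev space. The operator $i(K^\omega-\lambda)-\psi$ is bounded and causal. So $L^\omega v=g$ has a unique solution vanishing for $x\ll0$, and $g\mapsto v$ is causal.

We now use Lemma \ref{garding}, with \eqref{e} and \eqref{key}. For large $\gamma$ it gives $\jb{\cW^wv,v}\geq0$ and
\[
\frac d{dx}\jb{\cW^wv,v}\leq-\frac12\|v\|_{L^2_t}^2+C\|\mu(D_t)^\sigma g\|_{L^2_t}^2 .
\]
Integrating in $x$, we get the case $s=0$ of
\begin{equation}\label{scalar}
\|v\|_{\cH^s}\leq C_s\|L^\omega v\|_{\cH^{s+\sigma}},\qquad\gamma\geq\gamma_s .
\end{equation}
Conjugation by $\zeta(D_t)^s$ changes $L^\omega$ by an operator of order $-p$, which can be included in $e$. So \eqref{scalar} holds for all $s$. By density, $L^\omega$ has a bounded causal right inverse $\cH^{s+\sigma}\to\cH^s$. It is also a left inverse on the functions $v\in\cH^{s+\sigma+1}$ with $\partial_xv\in\cH^{s+\sigma}$. If $\Im\lambda<0$, the same holds for $L^\omega=\partial_x-iK^\omega-\psi$.

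\smallskip
\noindent{\bf Step 4. The full equation.}
Consider the $p\times p$ matrix $\mathcal K=(K_j^\omega)$, with rows indexed by $0\leq j<p$. After its $j$-th row is multiplied by $\zeta^{-j}$, it equals the Vandermonde matrix $(\omega^j)$ plus an operator of order $-1$. So for large $\gamma$ a Neumann series gives a causal inverse of $\mathcal K$, on any prescribed bounded range of Sobolev indices. Substitute
\[
D_x^jv=\sum_\omega K_j^\omega v_\omega,\qquad0\leq j<p .
\]
By \eqref{Kj}, the first order system equivalent to $\tilde Pv=f$ becomes
\begin{equation}\label{sys}
\big((\partial_x-iK^\omega)v_\omega\big)_\omega=i\mathcal K^{-1}\Big(0,\dots,0,\,f-\sum_\omega E^\omega v_\omega\Big).
\end{equation}
Extend $f$ beyond $T'$, with bounded support in $t$, and replace the left side by $(L^\omega v_\omega)_\omega$. Nothing changes for $t<T'$. The norm of $E^\omega:\cH^s\to\cH^{s+\sigma}$ is $O(\gamma^{-1/p})$. By \eqref{scalar}, the modified system is therefore solved by a Neumann series, and its solution operator is causal. This gives a solution of $\tilde Pv=f$ for $t<T'$.

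Conversely, extend beyond $T'$ any solution with enough $t$-regularity. It solves the modified system up to a term supported in $t\geq T'$. By causality it agrees for $t<T'$ with the solution just constructed. So the solutions obtained for different large $s$ coincide on $[0,T']$, and the equation then gives regularity in $x$. Thus $\tilde P$ is bijective on $X^0_{T'}$.

Put $|v|_n=\sum_{j<p}\|D_x^jv\|_{H^n([0,T'];L^2)}$. Taking $s=p-1$, we obtain
\begin{equation}\label{base}
|v|_0\leq C\|\tilde Pv\|_{H^r([0,T'];L^2)} .
\end{equation}
The number of derivatives of the coefficients that enter $C$ depends only on $p$ and $M$.

\smallskip
\noindent{\bf Step 5. Tame estimates.}
Let $Pv=f$ and choose $a_{jl}=\binom nl\partial_t^la_j$. Then
\[
\tilde P\partial_t^nv=\partial_t^nf-\sum_{j<p}\sum_{l>r}\binom nl(\partial_t^la_j)\,\partial_t^{n-l}D_x^jv .
\]
The $H^r([0,T'];L^2)$ norm of the double sum is at most $C_n\sum_{r<l\leq n+r}[a]_{pl}|v|_{n+r-l}$. By interpolation this is bounded by $C_n([a]_{p(r+1)}|v|_{n-1}+[a]_{p(n+r)}|v|_0)$. So \eqref{base} and induction on $n$ give
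\[
|v|_n\leq C_n\big(\tn f_{p(n+r)}+[a]_{p(n+r)}\tn f_{pr}\big).
\]
Next, trading $D_x^p$ for $-D_t$ repeatedly, we have $\tn v_{pn}\leq C_n(|v|_n+\tn{(D_t+D_x^p)v}_{pn-p})$. By the equation and interpolation, for every $\varepsilon>0$ the last norm is at most
\[
\tn f_{pn}+\varepsilon\tn v_{pn}+C_{n,\varepsilon}(1+[a]_{pn})|v|_0 .
\]
This proves \eqref{tame}.
\end{proof}

\section{The semilinear problem}\label{semi}

In this section the equation is regular. By holomorphy,
\[
D\cP(u)v=P_uv+\Big(\sum_j\partial_wa_j(t,x,u)D_x^ju\Big)v .
\]
This operator has the same $\kappa$ as $P_u$, because $\kappa$ does not involve the term of order zero.

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
The equation determines the Taylor series of a solution at $t=0$, continuously in terms of the data. By Borel's lemma there is $\underline u\in X_T$ with $\underline u(0)=u_0$ and $f-\cP(\underline u)\in X^0_T$. Let $U,T_0,M$ correspond to $\underline u$, and fix $T'<T_0$.

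For $u\in X_{T'}$ near $\underline u$, extend $u-\underline u$ by Seeley's operator. This gives an extension of $u$ that lies in $U$. By Theorem \ref{thlin}, $D\cP(u)$ is invertible on $X^0_{T'}$, with tame estimates. The inverse depends continuously on $u$, by these estimates and the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$.

Consider the smooth tame map
\[
\Phi(u,v)=\big(u,\ \cP(u+v)-\cP(u)\big)
\]
of $X_{T'}\times X^0_{T'}$ into itself. Its derivative is triangular, with diagonal entries the identity and $D\cP(u+v)$. By Theorem \ref{NM}, for $(u,g)$ in a neighborhood $V$ of $(\underline u,0)$ there is a small $v\in X^0_{T'}$, continuous in $(u,g)$, with $\cP(u+v)=\cP(u)+g$.

Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. Since $f-\cP(\underline u)$ is flat at $t=0$, the function $\chi(t/T^*)(f-\cP(\underline u))$ tends to $0$ in $X^0_{T'}$ as $T^*\to0$. Fix $T^*\leq T'$ so small that this function, paired with $\underline u$, lies in $V$. Then $\underline u+v$ solves \eqref{CP} on $[0,T^*]$.

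The map sending an element of $X_T$ to its Taylor series is a continuous linear surjection of Fr\'echet spaces, hence open. So nearby data admit nearby functions $\underline u$, and the same $T^*$ works for them. Convergent data admit convergent functions $\underline u$, which gives continuous dependence once uniqueness is known.

Let $u$ be the solution just constructed and $\tilde u$ another one on $[0,t_1]$. Then $u-\tilde u\in X^0_{t_1}$ and $(P_u+b)(u-\tilde u)=0$ for some $b\in\cB^\infty$. Theorem \ref{thlin} with $T'=t_1$ gives $u=\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Assume well-posedness. Let $u^*\in X_T$, and let $T^*$ correspond to the datum $(u^*(0),\cP(u^*))$. By continuity, there is $N$ such that all data close to this one in $H^N\times C^N([0,T];H^N)$ have solutions in a fixed ball of $C([0,T^*];H^3)$.

Suppose that the condition fails at $u^*$ for $T_0=T^*/2$. Then there are $u_n\to u^*$ in $X_T$ and arcs for $P_{u_n}$ in $0\leq t\leq T_0$, with $\Lambda:=|\lambda_\Gamma|\geq n$ and gain larger than $n\log\Lambda$. We shall find $t_n\leq T^*$ and $v_n\in X_{t_n}$, vanishing near $t=0$, such that
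\begin{equation}\label{goal}
\|\cP(u_n+v_n)-\cP(u_n)\|_{C^N([0,t_n];H^N)}\to0,\qquad\sup_{[0,t_n]\times\R}|\partial_x^2v_n|\to\infty .
\end{equation}
The difference in \eqref{goal} can be extended by zero to $t<0$, and then beyond $t_n$ with uniform bounds. By uniqueness on $[0,t_n]$, \eqref{goal} thus contradicts the choice of $N$.

We write $P=D\cP(u_n)$. Its coefficients are bounded in $\cB^\infty$, and all constants below are independent of $n$. We suppose $\lambda^{p-1}>0$ on the arc; otherwise the direction of $x$ is reversed. Put $M=p(2N+3)$, $L=M\log\Lambda$ and $\delta=\Lambda^{-(p-1)/2}$.

\smallskip
\noindent{\bf Step 1. Choice of an arc.}
Call an arc \emph{good} if its gain is at least $L$. Since $\Im\kappa$ is bounded, a good arc has length $\ell\geq1$. Subdivide the given arc, and use Lemma \ref{lemray} to move its part in $t\leq\delta$ if necessary. For large $n$ we obtain a good arc in $\delta\leq t\leq T_0$, of duration at most $T^*/20$.

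To a good arc over $[x_0,x_0+\ell]$, starting at $(t_0,\tau_0)$, we attach the scale
\[
h=\ell^{1/2}\Lambda^{3/4-p},\qquad\text{so that}\qquad\Lambda^{3/4-p}\leq h\leq C\delta\Lambda^{-1/4}.
\]
Consider the rays that start over $x_0$ at distance at most $h\log\Lambda$ from $t_0$ and at most $h^{-1}\log\Lambda$ from $\tau_0$. We may assume the following:
\begin{equation}\label{sel}
\text{each of these rays has gain at most $6L$ over every subinterval of $[x_0,x_0+3\ell]$.}
\end{equation}
Indeed, if this fails, divide the offending subinterval into six equal parts. One of them carries a good arc of length at most $\ell/2$, and we start again from it. The process ends after $O(\log\Lambda)$ steps. The jumps between rays add up to $o(\delta)$ in $t$ and $o(\Lambda^p)$ in $\tau$, and the lengths decrease geometrically. So all the rays involved stay in $\delta/2\leq t\leq T^*$, with $|\lambda|\sim\Lambda$.

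Let $(t(x),\tau(x))$ be the final ray and $G(x)$ its gain over $[x_0,x]$. Put $x_1=x_0+\ell$ and $t_n=t(x_1)$. Let $x_2$ be the first point of $[x_1,x_0+3\ell]$ where $G=-5L$, or $x_0+3\ell$ if there is none. By \eqref{sel},
\begin{equation}\label{two}
G(x_1)\geq L,\qquad-5L\leq G\leq6L\quad\text{on }[x_0,x_2].
\end{equation}

Let $\nabla$ be the gradient in the variables $(t/h,h\tau)$. From the form of $\kappa$ and the bounds on $h$, for $|\tau|\simeq\Lambda^p$ we have
\begin{equation}\label{hess}
|\nabla^m\kappa|\leq C_m\,\ell^{-1}\Lambda^{-\frac12-\frac34(m-2)},\qquad m\geq2 .
\end{equation}
We claim that the function $(g_1,g_2)(x)=\int_{x_0}^x\nabla\Im\kappa$, integrated along the ray, is bounded on $[x_0,x_2]$. Regard $G(x)$ as a function of the initial point. By \eqref{dG}, $\nabla^2G=O(\Lambda^{-1/2})$. Taylor's formula at distance $\log\Lambda$, with \eqref{sel} and \eqref{two}, then gives $|\nabla G(x)|\leq C$. Let $Z(x)$ be the Jacobian matrix of the flow \eqref{ray} in the scaled variables. By \eqref{hess}, $\int|Z'|dx=O(\Lambda^{-1/2})$. Since $(g_1',g_2')=-(Z^T)^{-1}(\nabla G)'$, an integration by parts proves the claim.

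\smallskip
\noindent{\bf Step 2. A Gaussian beam.}
Take a long truncation of the series $K$ of Lemma \ref{lemK}, with $a_{jl}=0$. Evaluate it at the real root $\lambda(\tau)$ of $\lambda^p=-\tau$ that belongs to our ray. Multiply it by a cutoff supported in $|\tau/\tau_0-1|\leq1/2$ and equal to $1$ for $|\tau/\tau_0-1|\leq1/4$. The resulting symbol, still called $K$, satisfies \eqref{hess} everywhere. Put
\[
\tilde v=e^{i\Theta(x)+i\tau(x)(t-t(x))}F(x,y),\qquad y=\frac{t-t(x)}h,
\]
where $\Theta'=K(t(x),x,\tau(x))+\tau t'$ and $\Theta(x_0)=0$. Note that $-\Im\Theta=G+O(1)$.

Expand $K$ at the ray up to a large order $J$. By \eqref{ray}, the operator $D_x-K(t,x,D_t)$ acts on $F$ as
\[
D_x-ig_1'y-ig_2'D_y-k_1(x,y,D_y)-k_2(x,y,D_y).
\]
Here $k_1$ is a polynomial in its last two variables, with coefficients $O(\ell^{-1}\Lambda^{-1/2})$. The Taylor remainder $k_2$ is $O(\Lambda^{1-3J/4})$ as an operator on the Schwartz space. These bounds persist under differentiation in $x$. Omit $k_2$ and substitute
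\[
F=e^{-g_1y+i\vartheta(x)}F_1(x,y+ig_2),\qquad\vartheta=-\int_{x_0}^xg_1g_2',
\]
with $F_1$ entire in its second variable. The equation becomes
\[
D_xF_1=k_1(x,y-ig_2,D_y+ig_1)F_1 .
\]
Since $g_1,g_2$ are bounded, the coefficients on the right are still $O(\ell^{-1}\Lambda^{-1/2})$. Perform $J$ Picard iterations, starting from $e^{-y^2/2}$. We get $F_1=(1+\Pi)e^{-y^2/2}$, where $\Pi$ is a polynomial in $y$ with coefficients $O(\Lambda^{-1/2})$. The error is $O(\Lambda^{-J/2})$.

By \eqref{two}, $e^G\leq\Lambda^{6M}$. So, for large $J$, any prescribed number of derivatives of $\rho=(D_x-K)\tilde v$ are smaller than any prescribed power of $\Lambda^{-1}$. From \eqref{Kj},
\[
D_x^j\tilde v=K_j\tilde v+\sum_{i<j}D_x^{j-1-i}K_i\rho .
\]
The Fourier transform of $\tilde v$ in $t$ is $O(\Lambda^{-\infty})$ for $|\tau/\tau_0-1|\geq1/8$. Hence Lemma \ref{lemK} shows that $P\tilde v$ is as small as we wish, in the same sense as $\rho$, if the truncation is long enough.

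Let $v=\chi_1(x)\chi_2(y/\log\Lambda)\tilde v$. Here $\chi_1$ is supported in $[x_0,x_2]$ and equals $1$ on $[x_0+1,x_2-1]$, while $\chi_2\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $v$ vanishes near $t=0$. Where $\chi_2\neq1$, $\tilde v$ is $O(\Lambda^{-\infty})$ with all its derivatives. Near $x_0$ we have $e^G\leq C$. Near $x_2$, either $e^G\leq C$, or $x_2=x_0+3\ell$. In the second case $v$ vanishes there for $t\leq t_n$, because $t(x)-t_n\geq c\ell\Lambda^{1-p}\geq ch\Lambda^{1/4}$. Therefore
\begin{equation}\label{beam}
|\partial_{t,x}^\alpha Pv|\leq C\Lambda^{p(|\alpha|+1)}\quad(t\leq t_n,\ |\alpha|\leq2N),\qquad S:=\sup_{t\leq t_n}|v|\geq c\Lambda^M .
\end{equation}
The second bound is obtained at the point $(t_n,x_1)$.

Let $\phi=\tau_0t+\lambda_0x$, where $\lambda_0=\lambda(\tau_0)$. On the support of $v$, the phase $\Theta+\tau(x)(t-t(x))-\phi$ has $t$-derivative $O(\Lambda^{p-1})$, and all its other derivatives are bounded. Also $\partial_ty\leq\Lambda^{p-3/4}$, and the $x$-derivatives of $y$ are $O(\Lambda^{1/4})$. It follows that
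\begin{equation}\label{amp}
|\partial_t^\alpha\partial_x^\beta(e^{-i\phi}v)|\leq C_{\alpha\beta}\Lambda^{(p-\frac12)\alpha+\frac\beta2}(|v|+1),\qquad t\leq t_n .
\end{equation}

\smallskip
\noindent{\bf Step 3. Nonlinear corrections.}
Let $\Sigma^k$ be the class of functions $A$ on $t\leq t_n$, supported in the support of $v$, with
\[
|\partial_t^\alpha\partial_x^\beta A|\leq C_{\alpha\beta}\Lambda^{k+(p-\frac12)\alpha+\frac\beta2}.
\]
By \eqref{amp}, $w_1=v/(\Lambda S)$ belongs to $e^{i\phi}\Sigma^{-1}$. We look for $v_n=\sum_{m=1}^Mw_m$ with $w_m\in e^{im\phi}\Sigma^{-m}$.

Expand $\cP(u_n+v_n)-\cP(u_n)-Pv_n$ by Taylor's formula. By holomorphy no complex conjugates occur. So the expansion is $\sum_{m=2}^MN_m$ plus a remainder, where $N_m\in e^{im\phi}\Sigma^{p-1-m}$ depends only on $w_1,\dots,w_{m-1}$. The derivatives of order $k$ of the remainder are $O(\Lambda^{p(k+1)-M})$. Now
\[
e^{-im\phi}Pe^{im\phi}=(m^p-m)\lambda_0^p+R_m,\qquad R_m:\Sigma^k\to\Sigma^{k+p-1/2}.
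\]
For $m\geq2$ we have $m^p-m\neq0$. So a finite Neumann series gives $w_m\in e^{im\phi}\Sigma^{-m}$ with $Pw_m+N_m\in e^{im\phi}\Sigma^{-M}$.

By \eqref{beam}, the derivatives of order at most $2N$ of $\cP(u_n+v_n)-\cP(u_n)$ are then $O(\Lambda^{p(2N+1)-M})=O(\Lambda^{-2p})$. They are supported over an $x$-interval of length $O(\Lambda^{p-1})$. This is the first half of \eqref{goal}. At a point where $|w_1|=1/\Lambda$ we have $|\partial_x^2w_1|\geq c\Lambda$, while $\partial_x^2w_m=O(1)$ for $m\geq2$. This is the second half.
\end{proof}

\begin{proof}[Proof of Corollary \ref{auto}]
The substitution $u(t,x)\mapsto\bar u(-t,-x)$ turns the backward problem into a forward one. It replaces $c_k(t,x)$ by $\bar c_k(-t,-x)$.

Suppose that both problems are well-posed, and apply Theorem \ref{main} to $u(t,x)=\varphi(x)$. Then $\lambda$ is constant on rays, and we get
\[
\Big|\sum_k\lambda^{-k}\int_I\Im c_k[\varphi]\,dx\Big|\leq M\log\lambda\qquad\text{for }\lambda\geq M,\ |I|\leq c\lambda^{p-1}.
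\]
Take $\lambda=mC|I|^{1/(p-1)}$ for $m=1,\dots,p-1$, with $C$ large. Inverting a Vandermonde matrix gives \eqref{ck}.

Conversely, assume \eqref{ck}. Write $c_k[\varphi]=c_k[0]+L_k\varphi+Q_k[\varphi]$, where $L_k$ is a linear differential operator and $Q_k$ is the quadratic Taylor remainder. If $u$ is bounded in $C^1([0,T];H^N)$ with $N$ large, then $Q_k[u(t)]$ and its $t$-derivative are bounded in $L^1(\R)$. Hence the functionals
\[
\varphi\mapsto\big(|I|^{\frac k{p-1}}\log|I|\big)^{-1}\int_I\Im L_k\varphi\,dx
\]
are pointwise bounded on $H^\infty$. By the Banach--Steinhaus theorem they are bounded by $C\|\varphi\|_N$ for some $N$.

Apply this to $u(t)$ and $\partial_tu(t)$, and put $H_k(t,x)=\int_{x_0}^x\Im c_k[u(t)]$. Then $H_k$ and $\partial_tH_k$ are $O(\Lambda^k\log\Lambda)$ for $|x-x_0|\leq C\Lambda^{p-1}$, locally uniformly in $u$. On an arc starting over $x_0$ with $|\lambda_\Gamma|=\Lambda$, we have $\Im c_k\,dx=dH_k-\partial_tH_k\,dt$ and $\dot\lambda=O(1)$. An integration by parts gives $|G(\Gamma)|\leq C\log\Lambda$. So Theorem \ref{main} applies, and the same argument works for the backward problem.
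\end{proof}

\section{Further generalizations}\label{gen}

We now allow coefficients that are only continuous in time.

\begin{proof}[Proof of Theorem \ref{rough}]
Let $u$ range over a ball of fixed radius in $C^1([0,\varepsilon];H^N)$, with $N$ large. The time $\varepsilon\leq\min(1,T)$ will be chosen below. We have
\[
D\cP(u)v=P_uv+bv+b'\bar v,
\]
where $b,b'$ are bounded in $\cB^\infty(\R)$, and $b'=0$ in the holomorphic case. We use Appendix \ref{appB} in the variables $(x,\xi)$, with $\rho=3/4$.

\smallskip
\noindent{\bf Step 1. A majorant.}
For $j\geq1$ write $a_j(t,x,u)=r_j+e_j$, where $r_j=\Re a_j(t,x,0)$. The function $U=\sup_t|u|\leq|u(0)|+\int|\partial_tu|dt$ is bounded in $L^2$. Moreover,
\[
|e_j|\leq|\Im a_j(t,x,0)|+|\nabla_wa_j(t,x,0)|\,U+CU^2 .
\]
By \eqref{A} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ej}
\int_I\sup_t|e_j|\,dx\leq C|I|^{1-\frac j{p-1}}\log|I|,\qquad|I|\geq2 .
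\end{equation}

For $g(t,\cdot)$ bounded in $\cB^\infty$, put $d=\jb\xi^{-1/4}$ and
\[
g^*(x,\xi)=\int\sup_t|g(t,y)|\,d^{-1}\jb{(x-y)/d}^{-2}dy .
\]
Then
\[
|\partial_\xi^\alpha\partial_x^\beta g^*|\leq C\jb\xi^{-\alpha+\beta/4}g^*,\qquad|\partial_x^\beta g|\leq C\jb\xi^{\beta/4}\big(g^*+\jb\xi^{-p}\big).
\]
The first bound comes from differentiating the kernel. For the second, replace $g$ on $[x-d,x+d]$ by a Taylor polynomial of high degree, and use the equivalence of norms on polynomials of bounded degree.

Let $L=\log(3+\xi^2)$ and define
\[
m_0=L+\sum_j\jb\xi^je_j^*,\qquad m_1=L\sum_j\jb\xi^{j-1}(\partial_xr_j)^*,\qquad m=m_0+m_1 .
\]
Then $m\leq C\jb\xi^{p-1}$, $e_j\xi^j\in S(m_0)$, and
\begin{equation}\label{low}
\jb\xi^{j-l}\partial_x^lr_j,\quad\jb\xi^{j-l}\partial_x^le_j\ \in S(m/L),\qquad l\geq1 .
\end{equation}
So $D\cP(u)$ belongs to the class of operators
\begin{equation}\label{class}
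\cL v=D_tv+a^wv+B\bar v,\qquad a\equiv\xi^p+\sum_j(r_j+e_j)\xi^j\quad\text{modulo }S(m/L),
\end{equation}
where $B$ has symbol in $S(1)$, and $B=0$ if $p$ is even. By \eqref{low}, this class is invariant under conjugation by $\jb D^s$.

\smallskip
\noindent{\bf Step 2. The energy estimate.}
For $0\leq t\leq\varepsilon$, $\varepsilon|\xi|^{p-1}\geq1$ and $i=0,1$, put
\[
\Psi_i=\int_0^\infty e^{(t-s)/\varepsilon}m_i(x-sp\xi^{p-1},\xi)\,ds .
\]
Then $\partial_t\Psi_i=\Psi_i/\varepsilon$ and $(\partial_t+p\xi^{p-1}\partial_x)\Psi_i=e^{t/\varepsilon}m_i$. Take $sp|\xi|^{p-1}$ as the variable of integration, and split its range into intervals of length $\varepsilon p|\xi|^{p-1}$. From \eqref{ej} and \eqref{B} we obtain
\[
|\partial_\xi^\alpha\partial_x^\beta\Psi_0|+\varepsilon^{-\frac1{p-1}}|\partial_\xi^\alpha\partial_x^\beta\Psi_1|\leq C_{\alpha\beta}L\jb\xi^{-\alpha+\beta/4},
\]
with constants independent of $\varepsilon$. Let $\Psi=C_0\Psi_0+C_1\Psi_1$, cut off for bounded $\xi$ by an even function, and let $W=e^{-\Psi}$. We have $\jb\xi^{p-1}\partial_x\Psi\in S(m)$. Hence $W\in S(W)$, and $c\jb\xi^{-2\sigma}\leq W\leq1$ for some integer $\sigma$.

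In the expansion of $W\#(\xi^p+\sum r_j\xi^j)$, each term after the first contains an $x$-derivative of $W$ or of some $r_j$. Using $\partial_xW\in S(Wm\jb\xi^{1-p})$ and \eqref{low}, we find
\[
\partial_tW+2\Im(W\#a)\equiv-WF\quad\text{modulo }S(Wm/L),
\]
where $F\in S(m)$ is given by
\begin{align*}
F&=e^{t/\varepsilon}(C_0m_0+C_1m_1)-2\sum_j\Im e_j\,\xi^j-\sum_j\partial_xr_j\,\xi^j\partial_\xi\Psi\\
&\geq(C_0-C)m_0+\big(C_1-CC_0-CC_1\varepsilon^{\frac1{p-1}}\big)m_1-O(1).
\end{align*}
Choose $C_0$ large, then $C_1$ large, then $\varepsilon$ small. We get $F\geq m-O(1)$. These choices, and hence $\sigma$, do not depend on $B$ or on the remainder in \eqref{class}.

Let $\mathcal E(v)=\jb{W^wv,v}+C\|v\|^2_{-\sigma-p}$, with $C$ large. Lemma \ref{garding} gives
\[
c\|v\|_{-\sigma}^2\leq\mathcal E(v)\leq C\|v\|_0^2,\qquad\mathcal E(Bv)\leq C\mathcal E(v).
\]
If $p$ is odd, $W$ is even in $\xi$, so that $\mathcal E(\bar v)=\mathcal E(v)$. The same lemma and the lower bound for $F$ now give
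\[
\frac d{dt}\mathcal E(v)\leq C\mathcal E(v)+C\mathcal E(v)^{1/2}\|\cL v\|_0 .
\]
By Gronwall's inequality and conjugation by $\jb D^s$,
\begin{equation}\label{en}
\|v(t)\|_{s-\sigma}\leq C_s\Big(\|v(0)\|_s+\int_0^t\|\cL v\|_s\Big),\qquad s\in\R,\ 0\leq t\leq\varepsilon .
\end{equation}
The real adjoint of $D\cP(u)$ is again of the form \eqref{class} after the substitution $v\mapsto\bar v(\varepsilon-t,-x)$. By the usual duality argument, $D\cP(u)$ is therefore a bijection
\[
X^0:=\{v\in C^1([0,\varepsilon];H^\infty):v(0)=0\}\longrightarrow Y:=C([0,\varepsilon];H^\infty).
\]

\smallskip
\noindent{\bf Step 3. Conclusion.}
Apply $(1+\partial_x)^n$ to the equation $D\cP(u)v=f$. Keep on the left the terms in which at most $r=\sigma+p$ derivatives fall on the coefficients. By \eqref{low}, they form an operator of the class \eqref{class}, applied to $(1+\partial_x)^nv$. Now use \eqref{en} with $s=\sigma$, and interpolate as in Step 5 of Section \ref{lin}. With all norms taken uniformly in $t$,
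\[
\|v\|_n\leq C_n\big(\|f\|_{n+\sigma}+\|v\|_{n-1}+(1+\|u\|_{n+r+p})\|v\|_0\big).
\]
Induction on $n$ gives tame estimates for $v$, and the equation gives them for $\partial_tv$.

We can now repeat the sufficiency proof of Section \ref{semi}, with $\Phi$ mapping $C^1([0,\varepsilon];H^\infty)\times X^0$ to $C^1([0,\varepsilon];H^\infty)\times Y$. We take $\underline u=u_0+tu_1$, where $u_1$ is chosen so that $f-\cP(\underline u)$ vanishes at $t=0$. Then $\chi(t/T^*)(f-\cP(\underline u))\to0$ in $Y$, as required. Finally, the difference of two solutions solves a homogeneous equation of the class \eqref{class}, so uniqueness follows from \eqref{en}.
\end{proof}

\begin{Rem}\label{sharp}
Both parts of \eqref{A} are optimal. Let $g\geq0$ be bounded, with $|g^{(l)}|\leq C_lg$ for all $l$. Suppose that only one lower order coefficient $a_j$, $j\geq1$, is nonzero.

If $a_j=ig(x)$, then $-\Im\kappa=p^{-1}\lambda^{j+1-p}g\,(1+O(1/\lambda))$. By Theorem \ref{main}, well-posedness forces $\int_Ig\leq C|I|^{1-j/(p-1)}\log|I|$.

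If $a_j=ig(x)w$, apply the same argument to $P_\varphi$, with $\varphi=|\psi|*e^{-\jb x}$ and $\psi\in L^2$ arbitrary. It gives $\int_Ig|\psi|\leq C_\psi|I|^{1-j/(p-1)}\log|I|$. By the Banach--Steinhaus theorem, $\|g\|_{L^2(I)}$ obeys the same bound.

So \eqref{A} is necessary and sufficient for both families.
\end{Rem}

We end by showing that holomorphy is needed in Theorem \ref{rough} when $p$ is even. A term in $\bar v$ that oscillates fast in time acts as a mirror, and two mirrors can send a wave through an amplifying region many times.

\begin{Prop}\label{counter}
Let $p$ be even and $T=1$. There are $a_0\in C([0,1];\cB^\infty(\R\times\C))$ and a real $a\in C([0,1];\cB^\infty(\R))$, with $|\partial_x^la|\leq C_l\jb x^{-1}$ for all $l$, such that local existence or uniqueness in $H^\infty$ fails for
\[
D_tu+D_x^pu+ia(t,x)D_x^{p-1}u+a_0(t,x,u)u=f,\qquad f\in C([0,1];H^\infty).
\]
\end{Prop}

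\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\geq0$ and $\chi=1$ on $[-\frac12,\frac12]$.

\smallskip
\noindent{\bf Step 1. A real-linear equation.}
Let $\cL v=D_tv+D_x^pv+iaD_x^{p-1}v+\beta\bar v$. The coefficients $a,\beta$ vanish outside the time intervals $J_n=(4^{-n-1},4^{-n})$, $n\geq p$. On $J_n$ they are defined as follows.

Take $\lambda=\lambda_n$ large and $R=R_n=\lambda^{1/2}$. Use the variable $s=p\lambda^{p-1}(t-\bar t)$, where $\bar t$ is the midpoint of $J_n$. Choose $g\geq0$ supported in $[R^{1/2},R/2]$, with $\int g=p\log\lambda$ and $|g^{(l)}|\leq C_l/x$, where $C_l$ is independent of $n$. Choose a smooth $\theta(s)\in[-1,1]$, supported in $[0,nR]$ and equal to $(-1)^k$ on $[kR+1,(k+1)R-1]$ for $0\leq k<n$. Put $x_k=0$ for even $k$ and $x_k=R$ for odd $k$. Define
\[
a=p\theta g,\qquad\beta=ip2^{-n^2}e^{-2i\lambda^pt}b,\qquad b=\sum_{k=1}^n\chi(s-kR)\,\chi\Big(\frac{x-x_k}{10n}\Big).
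\]
For $v=e^{-i\lambda^pt}(A_+e^{i\lambda x}+A_-e^{-i\lambda x})$, the equation $\cL v=0$ holds if
\[
(\partial_s\pm\partial_x\mp\theta g)A_\pm=2^{-n^2}\lambda^{1-p}b\bar A_\mp+\lambda^{-1}Q_\pm A_\pm .
\]
Here $Q_\pm$ are differential operators in $x$ with coefficients bounded in $\cB^\infty$.

Solve this system by iteration on $0\leq s\leq(n+\frac12)R$, with $A_+(0)=\chi$ and $A_-(0)=0$, treating the right side as a perturbation. In every term the supports travel with speed one. During the $k$-th reflection, that is for $|s-kR|\leq1$, the incoming packet and its reflections stay in $|x-x_k|\leq4k$. Afterwards the part moving away from $[0,R]$ never meets the supports of $a$ and $b$ again. If $k<n$, the other part crosses the support of $g$ and arrives in time for the next reflection.

Each crossing multiplies the amplitude by $e^{\int g}=\lambda^p$, and there are at most $n$ crossings. Each use of the term with $b$ costs $O(\lambda^{1-p})$. Each use of the term with $Q_\pm$ costs $O(\lambda^{-1/2})$. The constants here depend on $n$ and on the number of iterations, but not on $\lambda$. So finitely many iterations make the error $O(1)$ in $H^n$.

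At the final time $t_n$, the packet near $x=R/2$ is separated from all the others. Its main term has exactly $n$ reflections and no factor $Q_\pm$. This term is $\lambda^n$ times a translate of a nonzero nonnegative function independent of $\lambda$. Multiply the approximate solution by a function of $s$ that vanishes for $s\leq0$ and equals $1$ for $s\geq1$. We obtain $v_n$ with $\|v_n(t_n)\|_0\geq c_n\lambda^n$ and $\|\cL v_n\|_{n-p}\leq C_n\lambda^{n-1}$. For $\lambda_n$ large enough, therefore,
\begin{equation}\label{viol}
v_n(0)=0,\qquad\|v_n(t_n)\|_0>n\sup_{t\leq t_n}\|\cL v_n\|_{n-p}.
\end{equation}

\smallskip
\noindent{\bf Step 2. The semilinear equation.}
Let
\[
u_*=\sum_n2^{-n}\Big[\chi\Big(\frac x{20n}\Big)+\chi\Big(\frac{x-R_n}{20n}\Big)\Big]\in H^\infty .
\]
For $t\in J_n$ we have $u_*\geq2^{-n}$ on the support of $\beta$, and we set
\[
a_0(t,x,w)=\beta\,\chi\big(2^{n+1}|w-u_*|\big)\,\overline{(w-u_*)}/w .
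\]
For the other $t$ we set $a_0=0$. The factor $2^{-n^2}$ in $\beta$ makes $a_0$ continuous at $t=0$ with values in $\cB^\infty$. The same holds for $a$, since $R_n\to\infty$. Moreover,
\[
\cP(u_*+v)-\cP(u_*)=\cL v\qquad\text{whenever }|v|\leq\sqrt t/4 .
\]
If $v$ is $C^1$ in time with $v(0)=0$, then $v$ satisfies this inequality for small $t$. A small multiple of $v$ satisfies it on the whole time interval.

Suppose now that local existence and uniqueness hold. Then the problem $\cL v=f$, $v(0)=0$ is solvable for each $f$ on some interval $[0,1/k]$, and it has uniqueness on all short intervals $[0,t_1]$. For fixed $k$, the solvable $f$ form the image of a Fr\'echet space under a continuous linear map. By the Baire and open mapping theorems, one large $k$ works for all $f$, and $\sup\|v\|_0\leq C\sup\|f\|_N$ for some $C$ and $N$. Apply this to $f=\cL v_n$, continued as a constant in time after $t_n$. For large $n$ we contradict \eqref{viol}.
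\end{proof}

\appendix

\section{The Nash--Moser theorem}

We follow the terminology of \cite{H}. A map between graded Fr\'echet spaces is \emph{tame} if it is continuous and locally satisfies $\|\Phi(z)\|_n\leq C_n(1+\|z\|_{n+r})$, with $r$ independent of $n$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame.

\begin{Th}[{\cite[Theorems II.3.1.1 and III.1.1.1]{H}}]\label{NM}
Let $\Phi$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. Suppose that $D\Phi(z)$ is bijective for every $z$, and that $(z,k)\mapsto D\Phi(z)^{-1}k$ is tame. Then $\Phi$ is locally invertible, with smooth tame local inverses.
\end{Th}

Dyadic decomposition in frequency shows that $C^k([0,T];H^\infty)$ is tame for finite $k$. The same holds for $H^\infty(\R^2)$, with the grading in which $\partial_t$ counts as $p$ derivatives. By Seeley's extension operators in $t$, the spaces $X_T$ and $X_T^0$ are tame direct summands of $H^\infty(\R^2)$, so they are tame too. The map $\cP$ is smooth tame by the usual product and composition estimates.

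\section{Weyl calculus and a G\aa rding inequality}\label{appB}

Let $\frac12<\rho<1$, $\gamma\geq1$ and $\jb\eta_\gamma=(\gamma^2+\eta^2)^{1/2}$. We write $a\in S(m)$ if
\[
|\partial_\eta^\alpha\partial_y^\beta a(y,\eta)|\leq C_{\alpha\beta}\,m(y,\eta)\,\jb\eta_\gamma^{-\rho\alpha+(1-\rho)\beta}.
\]
A \emph{weight} is a positive function $m\in S(m)$ such that $m$ and $1/m$ are bounded by a constant times a power of $\jb\eta_\gamma$. In Section \ref{lin}, $(y,\eta)=(t,\tau)$ and $\rho=\frac12+\frac1{4p}$. In Section \ref{gen}, $(y,\eta)=(x,\xi)$, $\gamma=1$ and $\rho=\frac34$.

We denote by $a^w$ the Weyl quantization of $a$. Then $a^wb^w=(a\#b)^w$, with
\[
a\#b\sim ab+\frac1{2i}\{a,b\}+\cdots,\qquad\{a,b\}=\partial_\eta a\,\partial_yb-\partial_ya\,\partial_\eta b .
\]
The term of order $k$ is a combination of the products $\partial_y^\alpha\partial_\eta^\beta a\;\partial_\eta^\alpha\partial_y^\beta b$ with $\alpha+\beta=k$. If $a\in S(m)$ and $b\in S(m')$, it lies in $S(mm'\jb\eta_\gamma^{-k(2\rho-1)})$. The remainder after sufficiently many terms has arbitrarily negative order. Symbols in $S(1)$ give bounded operators on $L^2$. All these bounds are uniform in $\gamma$ and involve finitely many seminorms; see \cite[Chapter 18]{Ho}.

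\begin{Lemma}\label{garding}
Let $m$ be a weight and let $a$ be a real symbol of finite order, with $a\in S(m)$ and $a\geq cm$. Then, for every $N$,
\[
\jb{a^wv,v}\geq-C_N\|\jb D_\gamma^{-N}v\|_{L^2}^2,\qquad v\in H^\infty .
\]
Suppose instead that the assumptions involving $m$ hold only on a set $\Omega$, and that some real $\chi\in S(1)$, supported in $\Omega$, equals $1$ for $y\geq0$. Then the inequality still holds for $v$ supported in $y\geq0$.
\end{Lemma}

\begin{proof}
Let $\#'$ denote a long truncation of the expansion of $\#$. Put $r_0=\sqrt a$ and
\[
r_{k+1}=r_k+\frac{a-r_k\#'r_k}{2r_0}.
\]
These symbols are real and lie in $S(m^{1/2})$. At each step the error $a-r_k\#'r_k$ gains a factor $\jb\eta_\gamma^{1-2\rho}$. So for large $k$ the symbol $a-r_k\#r_k$ has order $-2N$. Since $(r_k^w)^2\geq0$, the first assertion follows.

The construction is local, so in the second case it can be carried out on $\Omega$. Then $a-(\chi r_k)\#(\chi r_k)$ is, modulo order $-2N$, a symbol that vanishes for $y\geq0$. Pass to the quantization in which the symbol is evaluated at the variable of integration. Modulo order $-2N$, the new symbol also vanishes for $y\geq0$. The corresponding operator annihilates $v$.
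\end{proof}

\end{document}
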